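# Full Persistence in Constant Worst-Case Time with High Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard way of making a linked data structure fully persistent is fast only in the amortized sense. Driscoll, Sarnak, Sleator and Tarjan showed in 1989 that, if the structure has bounded in-degree, then each access step can be simulated in $O(1)$ time and each update step in $O(1)$ amortized time and space. Dietz and Raman, and later Brodal, removed the amortization for partial persistence, but for full persistence the problem has remained open. In this paper we solve it with a Las Vegas algorithm on the word RAM. Every access step takes $O(1)$ worst-case time and, with high probability, every update step in the whole sequence takes $O(1)$ time and space. The algorithm is based on the delayed rebuilding that Gagie and Nekrich used for adaptive prefix coding.

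## 1 Introduction

Making data structures persistent is a classical problem, and its classical solution, node splitting, gives no good bound on the cost of an individual update. Suppose we have a *linked structure*: a set of nodes, each with a constant number of fields holding data or pointers, and a constant number of access pointers. It has *bounded in-degree* if at all times only a constant number of pointers lead to any one node.

Operations are executed one at a time. Each names a version of the structure, starts from that version's access pointers, and proceeds in steps. An *access step* reads a field of a node that the operation has reached, or tests two such nodes for equality. An *update step* allocates a node, or writes an access pointer or a field of a reached node. An operation with update steps creates a new version and leaves the old one intact. The structure is *partially persistent* if only the newest version can be updated, and *fully persistent* if any version can. We write $n$ for the total number of update steps.

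Driscoll, Sarnak, Sleator and Tarjan [9] gave two general methods for full persistence. Fat nodes cost $O(\log n)$ time per step. Node splitting, for structures of bounded in-degree, costs $O(1)$ time per access step and $O(1)$ amortized time and space per update step. They left open whether the amortization can be removed. Dietz and Raman [7] removed it for partial persistence on a RAM, and Brodal [4] did so on a pointer machine, but neither result covers full persistence. Dietz's fully persistent arrays [6] simulate any structure in $O(\log\log n)$ expected amortized time per step, and Straka [17] made that bound worst-case. Constant worst-case bounds are known for particular structures, such as catenable deques [13]. As far as we know, no general method, deterministic or randomized, has bounded the time of every step by $o(\log\log n)$.

In this paper we bound the time of every step by a constant. Our answers are always correct and our access steps always take $O(1)$ time. For any constant $c$, with probability at least $1-n^{-c}$, all $n$ update steps take $O(1)$ time and space each. This settles the question for randomized algorithms; we do not know whether a deterministic algorithm can do the same.

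We work on a RAM with multiplication, random bits and words of $w\ge\max(\log_2 n,4)$ bits. As usual with fusion trees [10], a few constants depending only on $w$ are available. We need not know $n$ in advance. We assume the operations are chosen independently of our random bits. They may depend on earlier answers, since the answers do not depend on those bits.

Our starting point is the way Gagie and Nekrich [11] removed amortization from adaptive Shannon coding. An earlier coder rebuilt its tables as soon as a count crossed a threshold. Theirs lets the code lag polylogarithmically many characters behind the input and rebuilds it in the background. It keeps old and new table entries side by side, and it searches a logarithmic number of keys with a fusion tree. In the same way, we let both the splitting of nodes and the numbering of versions lag $O(w)$ updates behind, and we use one small fusion tree to search all the nodes that are waiting to be split.

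This works only if every $\Theta(w)$ consecutive updates cause $O(w)$ splits, and the amortized analysis does not rule out long cascades. We therefore make some extra splits along short random walks, and prove that they keep the cascades short. Random sampling plays a related role in skip lists [15] and in Sen's fractional cascading [16]. Randomness has also been used to keep postponed work small in cuckoo hashing [1] and in pebble and cup games [2, 7].

Section 2 reviews node splitting and reduces it to one kind of query. Section 3 gives the data structures we use to answer that query. We present the algorithm in Section 4 and bound the length of the cascades in Section 5. Section 6 gives two consequences.

## 2 Node splitting

We describe a variant of the representation of Driscoll et al. [9]. We store the access pointers in a *header* node. We give each node one extra field for each pointer that may lead to it, and call these fields and the pointer fields *ports*. A pointer is then an undirected edge joining two ports. Let $\Delta$ be the number of fields per node, padded to a power of two. A node that has not been allocated is regarded as present, with all its fields null.

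A *change* writes one data field, joins two null ports, or removes an edge. A write by the user consists of at most two changes; a new pointer uses the first free extra field of its target. We end each updating operation with a dummy write to the header, which we count as an update step. Thus there are at most $2n$ changes.

We keep a list of *positions*, each of which stands for a fixed state of the structure. At the first position, $0$, all fields are null. To apply a change at the current position $v$, we insert two positions $v^+,v^-$, in this order, immediately after $v$. The state at $v^+$ is the changed state, the state at $v^-$ is that at $v$, and $v^+$ becomes the current position.

A *point* is a pair $(x,v)$ of a node and a position. Points $(x,v)$ and $(y,v)$ are *linked* if an edge joins $x$ and $y$ at $v$. The *sources* of a change are the points $(x,v^+)$ and $(x,v^-)$ for the one or two nodes $x$ it affects. Notice that each change has at most four sources and each position has at most two. Moreover, the fields of $x$ at a position $v$ can differ from those at the preceding position only if $(x,v)$ is a source.

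An *entry* stores the value of one field at one point, and a point with at least one entry is a *breakpoint*. Some breakpoints, including each $(x,0)$, are *cuts*. Entries and cuts are never removed. We maintain two invariants:

- **(I1)** Each field of $x$ has an entry at every cut of $x$, and at every position where its value differs from its value at the preceding position.
- **(I2)** Each entry for a non-null port points to an entry for the opposite port at the same position, its *twin*.

The cuts of $x$ divide the list of positions into intervals, each beginning with a cut. For each interval we keep a *record*, which stores $x$'s serial number and a sorted linked list of $x$'s breakpoints in that interval. The *size* of the record is the number of those breakpoints. Each entry points to its breakpoint and each breakpoint to its record.

Given a record containing $v$ and a field, a *lookup* returns that field's last entry at or before $v$. By (I1), this entry lies in the record and gives the field's value at $v$.

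**Lemma 1.** *If a lookup at $v$ returns an entry for a non-null port, then the record of that entry's twin contains $v$.*

*Proof.* Let the entry be at position $u$. By (I1), the port is joined to the same opposite port throughout $[u,v]$. If the opposite node had a cut in $(u,v]$, then by (I1) and (I2) both ports would have entries there, contrary to the choice of $u$. ∎

Hence we can follow a pointer with one lookup. We name a version by the header's breakpoint for the operation's final dummy write, which leads us directly to the header's record. To allocate a node we create one record, with null entries at position $0$.

To add an entry at $v$ to a record, we look up all $\Delta$ fields to find the last breakpoint at or before $v$, and create a breakpoint after it if necessary. To perform a change, we add entries for the affected fields at $v^+$ and $v^-$, pairing those for joined ports as twins. This preserves both invariants.

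To *cut* at a breakpoint $(x,v)$, we consider each field of $x$ that has no entry at $v$, look up its value and add an entry. If the field is a non-null port, we also add a twin, in the record given by Lemma 1. We then move the breakpoints before $v$ from the record of $(x,v)$ to a new record. This also preserves both invariants. It takes $O(1)$ lookups, plus time proportional to the number of breakpoints moved, and it creates breakpoints only at the at most $\Delta$ points linked to $(x,v)$.

An operation may have reached many nodes when we split one of their records. We therefore give each record a *handle*, a word pointing to it, and let the operation refer to records only through handles. When we split a record, its handle goes to the half containing the current position, if there is one, and the other half gets a new handle. A change inserts $v^+$ into the same records as $v$. Thus all of an operation's handles always lead to records containing the current position.

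Driscoll et al. keep all records at constant size, so that lookups are easy, by splitting a record as soon as it grows too large. We will need lookups to be fast in large records as well.

## 3 Data structures

Our first tool is the dynamic fusion tree of Pătraşcu and Thorup [14]. It applies to $O(w)$-bit keys because we can simulate words that are longer by a constant factor.

**Lemma 2 (Pătraşcu and Thorup, 2014).** *A set $S$ of $O(w)$-bit integers can be stored in linear space so that insertions, deletions and predecessor queries take $O(1+\log|S|/\log w)$ worst-case time.*

To use it we must turn positions into integers that do not change while they are in the set. One way is *halving*. Suppose the items of a list have integer labels, with a sentinel at each end, and at most $q$ insertions will follow. We multiply the labels by $2^q$ and give each new item the average of its neighbours' labels. After $j$ insertions, and any deletions, the labels are distinct multiples of $2^{q-j}$, so no label ever changes. We can afford this for $q=O(w)$.

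To start halving afresh every $O(w)$ insertions, we use the device with which Gagie and Nekrich [11] read an old table while writing a new one.

**Lemma 3.** *With a constant-factor overhead in time and space, we can run any data structure so that we can declare a checkpoint in $O(1)$ time and run read-only queries on the state at the last checkpoint.*

*Proof.* We number the checkpoints, and store with each word a saved value and a stamp. Before writing a word whose stamp is not the current number, we save its value and stamp it with that number. A query reads a word's saved value if its stamp is current, and its present value otherwise. ∎

The next lemma is essentially Dietz and Sleator's solution to the order-maintenance problem [8]. We include a proof because we need explicit labels and not only comparisons. It uses two known results.

- **(A)** A list of $m$ items can be given increasing $O(\log m)$-bit labels in linear space and $O(\log^2 m)$ worst-case time per insertion (Willard [18]; see also [3]). The capacity need not be fixed in advance, since we can replay the insertions into a larger copy in the background.
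- **(B)** Suppose $m$ counters start at $0$ and, in each round, they are increased by at most $k$ in total and then a largest one is reset to $0$. Then no counter ever exceeds $k(2+\ln m)$ (Dietz and Sleator [8]).

**Lemma 4.** *We can maintain a list of $O(2^w)$ items in linear space, inserting an item after a given one in $O(1)$ worst-case time, so that a read-only query returns an $O(w)$-bit label for any item in $O(1)$ time. At every moment the labels increase along the list.*

*Proof.* We divide the list into *blocks* of consecutive items. A block normally consists of one *part*, which is a sublist labelled by halving with $q=3w$. Items point to their parts and parts to their blocks, and a new item joins its predecessor's part.

When a block reaches $2w$ items, we put an empty part on each side of its old part. After each further insertion into the block we move four items out of the old part, alternately its first item to the left part and its last item to the right part. The old part is empty after at most $\lceil 2w/3\rceil<w$ insertions. Each new part then has at least $w$ and fewer than $2w$ items, and we make the two parts separate blocks. No part receives more than $3w$ items in its life, so halving suffices. Hence an insertion takes $O(1)$ time, items have increasing $O(w)$-bit labels within their block, and each block has between $w$ and $3w$ items unless it is the only one.

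We treat the list of blocks in the same way, and then the list of second-level blocks. We call the third-level blocks *chunks*. If there is more than one chunk, then each contains between $w^3$ and $27w^3$ of the original items.

We divide the list of chunks into *groups* and label the groups by (A). When a chunk splits, both halves stay in its group. Each group counts the original items inserted into it. We keep the groups in a sorted list of buckets of equal count, so we can increment a count or find a largest one in $O(1)$ time. After every $w^2$ insertions we select a group with the largest count and stop counting for it. After $w^2$ more insertions, just before the next selection, we make each of its chunks a new group with count $0$. By (B), a group receives $O(w^3)$ items in its life. It started as one chunk, so it never has more than some constant number $c_0$ of chunks.

Between selecting a group and dissolving it, we insert $c_0$ spare items after it in the structure (A), to serve as the new groups. This takes $O(w^2)$ time, or $O(1)$ per insertion. Meanwhile we read the groups' labels from a checkpoint, by Lemma 3. An item's label is the concatenation of its group's label, its chunk's rank in the group, and three labels within blocks. ∎

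**Corollary 1.** *Suppose the changes are divided online into epochs of at most $d=O(w)$ changes each. With $O(1)$ worst-case time per change, we can give the positions increasing $O(w)$-bit keys that are computable in $O(1)$ time and do not change during an epoch.*

*Proof.* We keep the positions in the structure of Lemma 4 and declare a checkpoint for it when each epoch starts. The key of a position that existed then is its label at the checkpoint times $2^{2d}$. The at most $2d$ positions inserted during the epoch get their keys by halving, and store them together with the epoch's number. ∎

## 4 Algorithm

Our algorithm has a delay $d=\Theta(w)$ and two constants $B$ and $C$, which depend only on $\Delta$. A record is *overfull* if its size is more than $2B$. Instead of splitting overfull records immediately, we keep a list of them and split them in the background.

We also start a random *walk* at every source. A walk stays at its source's position and moves from node to node, cutting each point it visits. The purpose of these cuts is to leave most records far from full, so that they absorb the breakpoints their neighbours send them.

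A *maintenance step* does the first of the following that applies.

1. If some record is overfull, we cut at its $(B+1)$st breakpoint. We call this a *forced* cut.
2. If some walk is unfinished, it *visits* its current point, and we cut there unless that point is already a cut. The walk then stops with probability $1/2$. Otherwise it chooses one of the node's $\Delta$ fields uniformly at random. If that field is a non-null port, the walk moves to the breakpoint of the twin entry; if not, it stops.

After each change we perform $C$ maintenance steps, or fewer if no work is left. If no overfull record or unfinished walk then remains, we end the current epoch. If work still remains after the $d$th change of an epoch and its $C$ steps, we say the epoch *overruns*. In that case we perform maintenance steps until no work is left, and then end the epoch. This terminates with probability $1$, since there are finitely many points to cut and the walks are almost surely finite.

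To perform a lookup in a record that is not overfull, we scan it, comparing positions by their keys from Corollary 1. We keep the entries of all overfull records in one set $S$, as in Lemma 2. An entry is represented by the integer

$$\langle\text{node's serial number},\ \text{field},\ \text{position's key},\ \text{entry's address}\rangle .$$

Since every record begins with an entry for each field, a lookup in an overfull record is a single predecessor query. The set $S$ is empty between epochs, which is the only time the keys change.

**Lemma 5.** *The algorithm answers correctly, and every access step takes $O(1)$ worst-case time. Every update step during which no epoch overruns takes $O(1)$ worst-case time and space.*

*Proof.* Correctness follows from Section 2. No record is overfull when an epoch starts, and records are never merged. So a record with $j$ breakpoints created in the current epoch has size at most $2B+j$, and it can be overfull only if $j\ge1$. Except during an overrun, at most $4d+\Delta Cd$ breakpoints have been created in the epoch. Hence $|S|=O(d)=O(w)$, and each operation on $S$ takes $O(1)$ time. No access step takes place during an overrun.

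A forced cut moves $B$ breakpoints to a new record. A walk's cut moves at most $2B$, because it is made only when no record is overfull. A record has constant size when it becomes or ceases to be overfull. Thus each change and each maintenance step needs $O(1)$ lookups, $O(1)$ updates to $S$ and $O(1)$ other work. ∎

Together with a bound on the probability of an overrun, this gives our main result.

**Theorem 1.** *For any constant $c\ge 1$, we can make any linked structure of bounded in-degree fully persistent so that every access step takes $O(1)$ worst-case time and, with probability at least $1-2^{-cw}\ge 1-n^{-c}$, all $n$ update steps take $O(1)$ time and space each.*

The bound we need is the following lemma, which we prove in the next section. The theorem follows by taking $d=\lceil(c+1)w\rceil+3$ and summing over the at most $2n\le 2^{w+1}$ values of $t$.

**Lemma 6.** *There are constants $B$ and $C$, depending only on $\Delta$, such that for any sequence of changes and any $t\ge0$, the probability that an epoch starts after exactly $t$ changes and overruns is at most $3\cdot2^{-d}$.*

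## 5 Length of an epoch

Fix $t$, and assume there are at least $t+d$ changes, since otherwise there is nothing to prove. We consider only the nodes, positions and sources that exist after change $t+d$. The sources of changes $t+1,\dots,t+d$ and their walks are *new*, and the others are *old*. There are at most $4d$ new sources.

The state at a position never changes, so a walk's route depends only on its own random choices, and not on when its steps are scheduled or on any cuts. We can therefore regard all the routes as chosen independently in advance. We first show that they are well spread, by counting connected sets as in the study of lattice animals [5]. The rest of the argument is deterministic.

After each visit a walk stops with probability at least $1/2$. So the number of visits it makes from any given visit on, including that one, is dominated by a variable $G$ with $\Pr[G=i]=2^{-i}$ for $i\ge1$. We have $\mathrm E[G]=2$ and $\mathrm E[(4/3)^G]=2$. If a walk visits a fixed set of points with probability $h$, and $X$ is its number of visits to that set, then conditioning on the first such visit gives

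$$h\le \mathrm E[X]\le 2h\qquad\text{and}\qquad \mathrm E\big[(4/3)^X\big]\le 1+h\le e^h. \tag{1}$$

Let the *mass* of a point be the expected number of visits to it by all the walks. Masses have three properties:

- Every source has mass at least $1$.
- Every point has mass at most $4$, because at most two walks share its position.
- The masses of linked points differ by a factor of at most $2\Delta$, because a visit to either is followed by a visit to the other with probability at least $1/(2\Delta)$.

Choose an integer $\Lambda\ge\max(4,\Delta)$ such that $e^{\Lambda/4}\ge 4eD$, where $D=10\Delta\Lambda$. We scan each node's points in list order and divide them into *cells*, closing a cell as soon as its mass reaches $\Lambda$. Every cell has mass less than $\Lambda+4\le2\Lambda$. A cell is *full* if its mass is at least $\Lambda$, which holds for all of a node's cells except possibly the last. Two cells are *adjacent* if they are consecutive cells of one node or contain linked points. Notice that the cells are not random.

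**Lemma 7.** *Each cell is adjacent to at most $D$ others.*

*Proof.* A cell contains fewer than $2\Lambda$ sources. They divide it into at most $2\Lambda$ intervals, in each of which the node's edges are fixed. Consider a non-null port and an interval of mass $\mu$. The points linked to the interval through that port are consecutive points of one node, and have total mass at most $2\Delta\mu$. They therefore meet at most $2+2\Delta\mu/\Lambda$ cells. Summing over intervals and ports, and adding the two consecutive cells, gives at most $\Delta(4\Lambda+4\Delta)+2\le D$. ∎

Call a non-empty set of cells *rooted* if each of its connected components contains a new source.

**Lemma 8.** *There is a constant $\gamma$, depending only on $\Delta$, such that the following all hold with probability at least $1-3\cdot2^{-d}$.*

*(a) The new walks make at most $13d$ visits.*

*(b) In every rooted set $U$, fewer than $(|U|+d)/2$ cells are full and unvisited.*

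*(c) Every rooted set $U$ receives at most $\gamma(|U|+d)$ visits.*

*Proof.* Let $s$ be the number of visits by new walks. Then $\mathrm E[(4/3)^s]\le2^{4d}$ so, by Markov's inequality, (a) fails with probability at most $\big(16\,(3/4)^{13}\big)^d<2^{-d}$.

Fix $k\ge1$ and let $r=k+d$. We can describe a rooted set $U$ of $k$ cells as follows. For each cell containing a new source, we write a bit saying whether it is in $U$. We then take the cells of $U$ in the order they are discovered, and write a bit for each neighbour saying whether it is a member of $U$ not yet discovered. After padding with zeros, the description has $4d+Dk\le Dr$ bits, exactly $k$ of which are ones. So the number of rooted sets of $k$ cells is at most

$$\binom{Dr}{k}\le\binom{Dr}{r}\le(eD)^r .$$

A fixed set of at least $r/2$ full cells has mass at least $\Lambda r/2$. By (1), the probabilities $h_j$ with which the individual walks visit it sum to at least $\Lambda r/4$. It is therefore unvisited with probability $\prod_j(1-h_j)\le e^{-\Lambda r/4}$. A set of $k$ cells has at most $2^r$ subsets, so (b) fails for some $U$ of size $k$ with probability at most $(2eDe^{-\Lambda/4})^r\le2^{-r}$.

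A fixed set of $k$ cells has mass at most $2\Lambda r$. By (1) and independence, the number $X$ of visits to it satisfies $\mathrm E[(4/3)^X]\le e^{2\Lambda r}$. So (c) fails for some $U$ of size $k$ with probability at most $\big(eD\,e^{2\Lambda}(3/4)^\gamma\big)^r$, which is at most $2^{-r}$ if $\gamma$ is large enough.

The total probability of failure is at most $2^{-d}+2\sum_{k\ge1}2^{-k-d}=3\cdot2^{-d}$. ∎

The forced cuts depend on the whole history, but we need only one fact about where they lie.

**Lemma 9.** *If $(x,u)$ and $(x,v)$ are forced cuts and $u$ precedes $v$, then $x$ has at least $B$ breakpoints in $[u,v)$.*

*Proof.* Whichever cut was made later divided a record into two records of size at least $B$. The one on the side of the earlier cut lay within $[u,v)$, and breakpoints are never removed. ∎

*Proof of Lemma 6.* Suppose (a), (b) and (c) hold, and that an epoch starts after $t$ changes and overruns. Then the epoch contains more than $Cd$ maintenance steps. We examine the state at its end and obtain a contradiction.

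We divide each node's points into intervals called *pieces*, starting a piece at position $0$ and at each point visited by an old walk. All old walks had finished when the epoch started, so these points were cuts then. Thus, throughout the epoch, every record lies within one piece.

A *seed* is a point that is visited by a new walk or linked to such a point. By (a), there are at most $13(\Delta+1)d$ seeds. A piece is *heavy* if it contains more than $B$ breakpoints. Consider the graph whose vertices are the heavy pieces, with an edge between two pieces that contain linked points. Let $A$ be the set of pieces in those components that contain a seed. Let $a=|A|$, and let $m$ be the number of breakpoints in these pieces, so that $a\le m/B$.

*Every forced cut made during the epoch lies in a piece of $A$.* We use induction on time. The record being cut is overfull, so its piece is heavy, and it contains a breakpoint created during the epoch. If that breakpoint was created by a change or by a walk's cut, then it is a seed. Otherwise it is linked to an earlier forced cut of the epoch, which lies in a piece of $A$. In both cases the record's piece is in $A$. It follows that the epoch contains at most $13d+m$ maintenance steps, and it remains to show that $m=O(d)$.

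Call a point *special* if it is at position $0$, is visited by some walk, or is linked to a visited point. Let $g$ be the number of special points in the pieces of $A$. We first bound $m$ in terms of $g$. All sources are special, so every breakpoint that is not special is linked to a forced cut, made in this epoch or an earlier one. We count these breakpoints according to where that cut lies.

- By Lemma 9, the pieces of $A$ contain at most $a+m/B\le2m/B$ forced cuts. These account for at most $2\Delta m/B$ breakpoints.
- Each piece of $A$ begins with a special point, so the special points divide these pieces into $g$ intervals, each with no special point after its first. In such an interval the node's edges are fixed, since sources are special. The points linked to the interval through one port lie in a single piece, since a point linked to the first point of a piece is special. If that piece is not in $A$, then it is not heavy, and by Lemma 9 it contains at most one forced cut. Hence forced cuts outside $A$ account for at most $\Delta g$ breakpoints.

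Therefore

$$m\le(\Delta+1)\,g+2\Delta m/B. \tag{2}$$

We now bound $g$. Let $U$ consist of the cells that contain a seed or meet a piece of $A$. This set is rooted: each seed is joined to a new source by a chain of linked seeds, the cells meeting a piece are consecutive, and each piece of $A$ is joined to a seed through pieces of $A$.

Consider a cell that meets a piece of $A$ and is neither the first nor the last cell to meet that piece. It is full, and no old walk visits it. Unless it contains a seed, no new walk visits it either. By (b),

$$|U|\le13(\Delta+1)d+2a+(|U|+d)/2,$$

so $|U|\le4a+(26\Delta+27)d$.

Let $U'$ consist of $U$ and all cells adjacent to it. Then $U'$ is rooted and, by Lemma 7, $|U'|\le(D+1)|U|$. At most $a$ of the $g$ special points are at position $0$. Each of the others is equal or linked to a visited point in a cell of $U'$. By (c),

$$g\le a+(\Delta+1)\,\gamma\,(|U'|+d)\le\beta\,(a+d) \tag{3}$$

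for an integer $\beta$ that depends only on $\Delta$, and in particular not on $B$ or $C$.

We choose $B=2(\Delta+1)\beta+4\Delta$. Combining (2) and (3) with $a\le m/B$ gives

$$m\le\frac{(\Delta+1)\beta+2\Delta}{B}\,m+(\Delta+1)\beta d=\frac m2+(\Delta+1)\beta d .$$

Thus $m\le2(\Delta+1)\beta d$. With $C=13+2(\Delta+1)\beta$, the epoch contains at most $Cd$ maintenance steps, a contradiction. ∎

## 6 Other consequences

We close with two settings in which the cost of a single update matters.

**Hard deadlines.** A real-time system may prefer a reported failure to a late answer, and its user may be able to measure our running times. In this case we stop and report failure instead of overrunning, and we pad all steps to take the same time. Until a failure, the user then behaves exactly as with an ideal structure that never fails, provided the user treats references to nodes and versions as opaque. The sequence of operations in that ideal run is independent of our random bits, so Lemma 6 applies to it.

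**Theorem 2.** *For any constant $c\ge1$, we can make any linked structure of bounded in-degree fully persistent so that every step takes $O(1)$ worst-case time and space, no answer is wrong, and failure is reported with probability at most $n^{-c}$. This holds even if the operations depend on the answers and running times of earlier steps.*

**Planar subdivisions.** The quad-edge structure of Guibas and Stolfi [12] represents a subdivision with one node per edge. Each node has four pointers and bounded in-degree, whatever the degrees of the vertices and faces. Moving to a neighbouring edge, creating an edge and splicing two edges each take $O(1)$ steps. The structure is cyclic, so path copying does not apply to it, but Theorem 1 does.

**Theorem 3.** *For any constant $c\ge1$, we can maintain a fully persistent planar subdivision so that moving to a neighbouring edge takes $O(1)$ worst-case time and, with probability at least $1-n^{-c}$, each of $n$ edge creations and splices takes $O(1)$ time and space.*

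## References

1. Y. Arbitman, M. Naor and G. Segev. De-amortized cuckoo hashing: provable worst-case performance and experimental results. In *Proc. ICALP*, 2009.
2. M. A. Bender, M. Farach-Colton and W. Kuszmaul. Achieving optimal backlog in multi-processor cup games. In *Proc. STOC*, 2019.
3. M. A. Bender, J. T. Fineman, S. Gilbert, T. Kopelowitz and P. Montes. File maintenance: when in doubt, change the layout! In *Proc. SODA*, 2017.
4. G. S. Brodal. Partially persistent data structures of bounded degree with constant update time. *Nordic Journal of Computing*, 3(3), 1996.
5. J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. *Annals of Applied Probability*, 3(4), 1993.
6. P. F. Dietz. Fully persistent arrays. In *Proc. WADS*, 1989.
7. P. F. Dietz and R. Raman. Persistence, amortization and randomization. In *Proc. SODA*, 1991.
8. P. F. Dietz and D. D. Sleator. Two algorithms for maintaining order in a list. In *Proc. STOC*, 1987.
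9. J. R. Driscoll, N. Sarnak, D. D. Sleator and R. E. Tarjan. Making data structures persistent. *Journal of Computer and System Sciences*, 38(1), 1989.
10. M. L. Fredman and D. E. Willard. Surpassing the information theoretic bound with fusion trees. *Journal of Computer and System Sciences*, 47(3), 1993.
11. T. Gagie and Y. Nekrich. Worst-case optimal adaptive prefix coding. In *Proc. WADS*, 2009.
12. L. Guibas and J. Stolfi. Primitives for the manipulation of general subdivisions and the computation of Voronoi diagrams. *ACM Transactions on Graphics*, 4(2), 1985.
13. H. Kaplan and R. E. Tarjan. Purely functional, real-time deques with catenation. *Journal of the ACM*, 46(5), 1999.
14. M. Pătraşcu and M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. In *Proc. FOCS*, 2014.
15. W. Pugh. Skip lists: a probabilistic alternative to balanced trees. *Communications of the ACM*, 33(6), 1990.
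16. S. Sen. Fractional cascading revisited. *Journal of Algorithms*, 19(2), 1995.
17. M. Straka. *Functional Data Structures and Algorithms*. PhD thesis, Charles University in Prague, 2013.
18. D. E. Willard. A density control algorithm for doing insertions and deletions in a sequentially ordered file in good worst-case time. *Information and Computation*, 97(2), 1992.
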